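\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Nb}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\ind}{\mathbf 1}

\title{Universally Stable Backoff Protocols for Queued Stations:\\ An Exact Criterion via Channel Capture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines which backoff rules stabilize a collision channel shared by any finite number of queued stations, at every total arrival rate below one. Under a backoff rule, a packet that has collided $b$ times is sent with probability $p_b$. H{\aa}stad, Leighton and Rogoff proved that $p_b=(b+1)^{-\alpha}$ has this property exactly when $\alpha>1$. We settle the question for all nonincreasing rules whose ratio $p_{b+1}/p_b$ has a limit. Such a rule is universally stable if and only if $p_0=1$, $p_b\to0$, $p_{b+1}/p_b\to1$ and $\liminf_b\,(\sum_{a<b}p_a^m)/\ln(1/p_b)=0$, where $m$ is the number of initial terms equal to one. Hence every regular superlinear and subexponential rule with $p_0=1$ is universally stable, and so is linear backoff once the first retransmission is made immediate. The same rules are proved to be stable on every finite conflict graph in which each closed neighborhood has load below one, with all queue-length moments finite. This extends the multiple-server theorem of Goldberg and MacKenzie. No decoupling approximation is used.
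\end{abstract}

\begin{IEEEkeywords}
Backoff protocols, random access, channel capture, Markov chains, stability
\end{IEEEkeywords}

\section{Introduction}

Backoff is the standard way for uncoordinated stations to share a channel~\cite{MB}. A station whose packet has collided $b$ times transmits with probability $p_b$, and the sequence $(p_b)$ is the only design choice. If every packet belongs to a new user, no choice works: Aldous~\cite{Aldous} proved that $p_b=2^{-b}$ is unstable at every positive arrival rate, and Goldberg and Lapinskas~\cite{GL} recently extended this to all sequences.

The situation is different when packets are queued at finitely many stations. H{\aa}stad, Leighton and Rogoff~\cite{HLR} showed that $p_b=(b+1)^{-\alpha}$ with $\alpha>1$ is stable for every number of stations and all arrival rates with sum below one. We call such a rule \emph{universally stable}. They also showed that the property fails for $\alpha\le1$ and for binary exponential backoff. These results leave open which rules are universally stable. They do not cover the rules between linear and superlinear polynomial growth, or those between polynomial and exponential growth. Nor do they say whether the growth of $1/p_b$ alone decides the matter.

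We answer this question for all nonincreasing rules for which $p_{b+1}/p_b$ converges. On the fast side, the limit must equal one. On the slow side, the boundary depends on the number $m$ of attempts that a packet makes with probability one, and it lies at $1/p_b\asymp b^{1/m}$. Linear growth is therefore critical only for $m=1$. For instance, $1,\frac12,\frac13,\dots$ is not universally stable, whereas $1,1,\frac12,\frac13,\dots$ is. We also show that each of the universally stable rules in this class is stable on every conflict graph whose neighborhood loads are below one.

The closest works are~\cite{HLR} and its extension by Goldberg and MacKenzie~\cite{GM} to clients that contend for several servers. Both treat the polynomial family. The observation that stability comes from one station capturing the channel is due to~\cite{HLR}, as is the use of potentials that combine queue lengths with a function of the collision counters. Here we replace the explicit estimates of those papers by an analysis of the stationary regimes in which some queues and counters are infinite. It then suffices that a capture last infinitely long \emph{on average}, and this weak requirement turns out to be necessary as well. The use of such boundary regimes follows the induced chains of~\cite{FMM} and the persistence method of~\cite{Benaim}. Our quadratic form is the usual one for maximal scheduling~\cite{WSP}, and our converse rests on stochastic comparison of Markov chains~\cite{KKO}.

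Among other related works,~\cite{GGMM,AGM} prove that binary exponential backoff is stable at rates that vanish with the number of stations. The recurrence of exponential backoff with saturated stations is studied in~\cite{BB,CMB}. General backoff functions are compared in~\cite{SunDai} under a decoupling approximation, whereas we study the exact Markov chain.

Sec.~\ref{sec:model} describes the model and Sec.~\ref{sec:problem} states the problem, which is solved in Sec.~\ref{sec:main}. Sec.~\ref{sec:special} treats two special cases, and Sec.~\ref{sec:concl} closes with the limits of the result. The longer proofs are collected in the appendices.

\section{System Model}\label{sec:model}

We consider $N$ stations, placed at the vertices of a finite undirected \emph{conflict graph}. The set consisting of station $i$ and its neighbors is denoted by $\Nb(i)$. The single collision channel corresponds to the complete graph.

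A \emph{backoff rule} is a sequence $1\ge p_0\ge p_1\ge\dots>0$, used by all stations. We call $W_b\triangleq1/p_b$ the \emph{window}. Station $i$ has a queue length $Q_i\ge0$ and a \emph{counter} $b_i\ge0$, with $b_i=0$ whenever $Q_i=0$. Time is slotted, and each slot has three phases.
\begin{enumerate}
\item Each station with $Q_i>0$ sends with probability $p_{b_i}$.
\item A sender \emph{succeeds} if none of its neighbors sends. In that case $Q_i$ decreases by one and $b_i$ is reset to $0$. Otherwise the sender \emph{collides}, and $b_i$ increases by one.
\item Station $i$ receives a new packet with probability $\lambda_i\in(0,1)$.
\end{enumerate}
All random choices are independent. The state $(Q_i,b_i)_{i\le N}$ is thus a Markov chain on a countable space.

Whenever some $p_b$ is smaller than one, we define
\begin{align}\label{eq:H}
m\triangleq\min\{b:p_b<1\},\qquad H_b\triangleq\sum_{a=0}^{b-1}p_a^{\,m}.
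\end{align}
The next example explains these quantities. It is not used in the proofs.

\begin{example}
Let $m\ge1$, and consider two adjacent stations with long queues. Station $1$ has counter $0$ and station $2$ has a large counter $a$. Station $1$ sends in every slot until it suffers $m$ consecutive collisions. To succeed, station $2$ must therefore follow an attempt with $m$ further ones in quick succession, which has probability of order $p_a^m$. Thus $H_b$ measures the accumulated risk that station $1$ loses the channel before the window of station $2$ reaches $W_b$.\qed
\end{example}

\section{Stability Definition and Classification Problem}\label{sec:problem}

The \emph{load} of the system is
\begin{align}
\rho\triangleq\max_i\sum_{j\in\Nb(i)}\lambda_j .
\end{align}
On the complete graph, $\rho$ is the total arrival rate, and no protocol can carry a load above one.

\begin{definition}
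The system is \emph{stable} if the empty state has finite expected return time. A rule is \emph{universally stable} if the system is stable on every complete graph, for all arrival rates with $\rho<1$.\qed
\end{definition}

In a stable system, the stationary success rate of station $i$ is $\lambda_i$, because arrivals and successes balance between two visits to the empty state.

\begin{definition}
A rule is \emph{regular} if $\lim_{b\to\infty}p_{b+1}/p_b$ exists.\qed
\end{definition}

Constant, polynomial, exponential and truncated exponential rules are all regular. Our problem is to find all the regular rules that are universally stable. The answer is expressed through three conditions:
\begin{align}
&p_0=1\quad\text{and}\quad p_b\to0,\tag{C1}\label{C1}\\
&p_{b+1}/p_b\to1,\tag{C2}\label{C2}\\
&\liminf_{b\to\infty}\frac{H_b}{\ln W_b}=0.\tag{C3}\label{C3}
\end{align}
Condition~\eqref{C1} gives $1\le m<\infty$, so that~\eqref{C3} is meaningful.

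\section{Universally Stable Rules}\label{sec:main}

We first exclude the rules that violate~\eqref{C1} or~\eqref{C2}. We then show that~\eqref{C3} separates stability from instability among the remaining ones.

\subsection{Bounded and Fast Backoff Regimes}

\begin{lemma}\label{lem:fast}
A regular, universally stable rule satisfies~\eqref{C1} and~\eqref{C2}.\qed
\end{lemma}

\begin{proof}
A single station has success rate at most $p_0$, so $p_0=1$.

Next, take two adjacent stations with $\lambda_1=\lambda_2=\rho/2$ and $\frac12\le\rho<1$, and let $\pi$ be the stationary distribution. Idle slots and collisions each have probability at most $1-\rho$. Suppose that both counters are at most $K$. Then, with probability at least $p_{K+1}^2/16$, both stations receive a packet and both send in the following slot. Hence
\begin{align}\label{eq:low}
\pi(b_1\le K,\ b_2\le K)\le16(1-\rho)W_{K+1}^2 .
\end{align}
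If the windows were bounded, letting $K\to\infty$ and then $\rho\to1$ would give a contradiction. This proves~\eqref{C1}.

Let $f_b\triangleq p_b\,\pi(Q_1>0,b_1=b)$ be the rate of attempts of station $1$ at counter $b$. By flow balance, the failed ones have rate $f_{b+1}$, so the successful ones have rate $f_b-f_{b+1}$. Idle slots with $Q_1>0$ and $b_1=b$ therefore have probability $(f_b-f_{b+1})(W_b-1)$. Since $f_b\to0$ and $W_0=1$, exchanging two sums of nonnegative terms gives
\begin{align}\label{eq:high}
1-\rho\ \ge\ \sum_{b\ge0}(f_b-f_{b+1})(W_b-1)=\sum_{b\ge1}f_b(W_b-W_{b-1})=\sum_{b\ge1}\pi(b_1=b)\Big(1-\frac{p_b}{p_{b-1}}\Big).
\end{align}
Suppose that $p_b/p_{b-1}\to r<1$. Choose $K$ such that $1-p_b/p_{b-1}\ge(1-r)/2$ for $b>K$. Then $\pi(b_i>K)\le2(1-\rho)/(1-r)$ for $i=1,2$. For $\rho$ close to one, this contradicts~\eqref{eq:low}.
\end{proof}

\subsection{Capture Regime}

To describe the system when some coordinates are very large, we allow them to be infinite.

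\begin{definition}[Extended chain]
The \emph{extended chain} follows the dynamics of Sec.~\ref{sec:model} with $Q_i,b_i\in\{0,1,\dots,\infty\}$, under the conventions $\infty\pm1=\infty$ and $p_\infty=0$. Station $i$ is \emph{muted} if $b_i=\infty$, \emph{saturated} if $b_i<\infty=Q_i$, and \emph{ordinary} otherwise.\qed
\end{definition}

The type of a station never changes. The next lemma states that, in equilibrium, a saturated station has its neighborhood to itself.

\begin{lemma}\label{lem:capture}
Assume~\eqref{C1} and~\eqref{C3}. On any conflict graph, and in any positive recurrent class of the extended chain, all neighbors of a saturated station are muted.\qed
\end{lemma}

\begin{proof}
The proof is in App.~\ref{app:capture}.
\end{proof}

Consequently, the neighborhood of a station with an infinite queue either delivers at least one packet per slot, or leaves silent slots in which a long backoff can end. Under~\eqref{C2}, the expected growth of a large window in one slot tends to zero, and these silent slots outweigh it. This gives the following result.

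\begin{lemma}\label{lem:stable}
Assume~\eqref{C1}--\eqref{C3}. On any conflict graph with $\rho<1$, the empty state is reached in finite expected time from every state. Moreover, all stationary moments of the queue lengths $Q_i$ and of the windows $W_{b_i}$ are finite.\qed
\end{lemma}

\begin{proof}
The proof is in App.~\ref{app:stable}.
\end{proof}

\subsection{Slow Backoff Regime}

The \emph{saturated chain} is the chain of the counters of $N$ saturated stations on the complete graph. When~\eqref{C3} fails, sufficiently many stations share the channel in equilibrium, and none of them keeps it.

\begin{lemma}\label{lem:sat}
Assume that~\eqref{C1} and~\eqref{C2} hold and that~\eqref{C3} fails. For every sufficiently large even $N$, the saturated chain has a positive recurrent class that is accessible from the all-zero state.\qed
\end{lemma}

\begin{proof}
The proof is in App.~\ref{app:sat}.
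\end{proof}

\begin{lemma}\label{lem:slow}
Under the hypotheses of Lemma~\ref{lem:sat}, for every sufficiently large even $N$ there are arrival rates on the complete graph with $\rho<1$ for which the empty state is transient.\qed
\end{lemma}

\begin{proof}
Let $b^*$ be a state of the class given by Lemma~\ref{lem:sat}, and let $\nu_i$ be the stationary success rate of station $i$ in that class. A collision is possible from every state, so $\sum_i\nu_i<1$. Choose $\lambda_i>\nu_i$ with $\sum_i\lambda_i<1$.

Start from the empty state, and let every station receive a packet in every slot. After the first slot, the counters follow the saturated chain and no queue decreases. The counters can move to $b^*$ and then traverse, any number of times, a closed path that contains a collision. Each traversal lengthens every queue. Hence, for every $R$, some state with counters $b^*$ and all $Q_i\ge R$ is accessible.

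From such a state, couple the system with the saturated chain until a queue empties. In the saturated chain, arrivals minus successes at station $i$ grow at rate $\lambda_i-\nu_i>0$ almost surely, so their infimum over time is finite. For large $R$, with positive probability no queue ever empties.
\end{proof}

We can now state the classification.

\begin{thm}\label{thm:main}
For a regular backoff rule, the following are equivalent.
\begin{enumerate}
\item[(a)] The rule is universally stable.
\item[(b)] The rule satisfies~\eqref{C1}, \eqref{C2} and~\eqref{C3}.
\item[(c)] On every finite conflict graph with $\rho<1$, the system is stable and all stationary moments of the queue lengths are finite.\qed
\end{enumerate}
\end{thm}

\begin{proof}
Lemmas~\ref{lem:fast} and~\ref{lem:slow} show that (a) implies (b). Lemma~\ref{lem:stable} shows that (b) implies (c). Finally, (c) contains (a).
\end{proof}

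\begin{remark}
By Little's law, (c) gives a finite mean delay. The classification is therefore unchanged if stability is also required to include a finite mean waiting time, as in~\cite{HLR}.\qed
\end{remark}

\section{Special Cases: Power Laws and Client--Server Networks}\label{sec:special}

Condition~\eqref{C3} takes a simple form when the windows can be compared with a power of $b$.

\begin{corollary}\label{cor:power}
Assume~\eqref{C1} and~\eqref{C2}. If $W_b/b^{1/m}\to\infty$, the rule is universally stable. If $W_b=O(b^{1/m})$, it is not.\qed
\end{corollary}

\begin{proof}
In the first case $p_a^m=o(1/a)$, so $H_b=o(\ln b)$, while $\ln W_b\ge(\ln b)/m$ for large $b$. In the second case $H_b=\Omega(\ln b)$ and $\ln W_b=O(\ln b)$.
\end{proof}

In particular, the rule that makes $m\ge1$ immediate attempts and then uses $p_b=(b+1)^{-\alpha}$, with $\alpha>0$, is universally stable if and only if $m\alpha>1$. Any positive exponent thus becomes universally stable after a change to finitely many terms. Table~\ref{tab} lists further examples.

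\begin{table}[h]
\centering
\caption{Universal stability of some backoff rules}\label{tab}
\begin{tabular}{|l|c|c|l|}
\hline
Windows $W_b$ & $m$ & Universally stable & Reference\\
\hline
$(b+1)^{\alpha}$, $0<\alpha\le1$ & $1$ & no & \cite{HLR}\\
$1,1,2,3,4,\dots$ & $2$ & yes & Corollary~\ref{cor:power}\\
$1,1,\sqrt2,\sqrt3,\sqrt4,\dots$ & $2$ & no & Corollary~\ref{cor:power}\\
$1+b\ln\ln(b+3)$ & $1$ & yes & Corollary~\ref{cor:power}\\
$(b+1)^{\alpha}$, $\alpha>1$ & $1$ & yes & \cite{HLR}\\
$2^{\sqrt b}$ and $2^{b/\ln(b+3)}$ & $1$ & yes & Corollary~\ref{cor:power}\\
$2^b$ & $1$ & no & \cite{HLR}\\
\hline
\end{tabular}
\end{table}

As a second special case, let the stations be client--server pairs, two of which conflict when they share a client or a server. Then $\rho<1$ holds whenever, for every pair, the rates involving its client or its server sum to less than one. This is the condition under which~\cite{GM} proves the stability of superlinear polynomial backoff. Theorem~\ref{thm:main} identifies all the regular rules with that guarantee, since a single server gives a complete graph. It also removes the need for the client--server structure.

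\section{Conclusion}\label{sec:concl}

We have characterized the regular backoff rules that stabilize any number of queued stations at any load below one. Their windows must grow subexponentially, yet fast enough for a capture of the channel to have infinite mean duration. How fast this is depends on the number of immediate attempts. The same rules are stable on all conflict graphs under the neighborhood load condition.

Three limits should be noted. We do not classify rules that are not monotone or whose ratios $p_{b+1}/p_b$ have no limit. The stability proof uses compactness, and gives no explicit bound on the delay. Finally, the converse gives instability at some load below one, whereas for $p_b=(b+1)^{-\alpha}$ with $\alpha\le1$,~\cite{HLR} proves it at every positive load once $N$ is large.

\appendices

\section{}\label{app:capture}

\begin{proof}[Proof of Lemma~\ref{lem:capture}]
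Suppose that, in some positive recurrent class, station $j$ is saturated and the set $\Gamma$ of its non-muted neighbors is nonempty.

The following sequence has positive probability from any state of the class. All stations of $\Gamma$ receive a packet. Then $j$ and all of $\Gamma$ send for $m$ slots. Then $j$ sends while $\Gamma$ is silent. The class therefore contains a state $x$ with $b_j=0$, and with $Q_l>0$ and $b_l\ge m$ for all $l\in\Gamma$.

Start from $x$ in slot $0$, and let $\tau$ be the first slot in which a station of $\Gamma$ succeeds. With positive probability some $l\in\Gamma$ collides in slot $0$, after which the chain cannot return to $x$ until $l$ succeeds. So each excursion from $x$ contains such a success with positive probability. Excursions have finite mean length, and Wald's identity gives $\E_x\tau<\infty$. We now show that $\E_x\tau=\infty$.

Let $\tilde\E$ refer to modified dynamics, in which $\Gamma$ is kept silent in every slot with $b_j=m$. Under these dynamics $b_j\le m$ at all times, and $j$ sends whenever $b_j<m$. Hence no station of $\Gamma$ ever succeeds, and
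\[
G_s\triangleq\sum_{l\in\Gamma}p_{b_l(s)}
\]
is nonincreasing in the slot index $s$. The true probability of a modified path is its modified probability times the probability of the imposed silences. For $p\le p_m$ we have $1-p\ge\exp(-p/(1-p_m))$. Jensen's inequality then gives
\begin{align}\label{eq:tilt}
\Pr\nolimits_x(\tau\ge t)\ \ge\ \tilde\E\prod_{s<t:\,b_j(s)=m}\ \prod_{l\in\Gamma}\big(1-p_{b_l(s)}\big)\ \ge\ \exp\Big(-\frac{S_t}{1-p_m}\Big),
\end{align}
where $S_t\triangleq\tilde\E\sum_{s<t}\ind\{b_j(s)=m\}\,G_s$.

Every sojourn of $b_j$ at $m$ is preceded by $m$ consecutive collisions of $j$, the first in a slot $s$ with $b_j(s)=0$. Given the past at such a slot, these collisions have probability at most $G_s^m$. The ensuing sojourn has mean length $W_m$, and $G\le G_s$ throughout. Therefore
\begin{align}\label{eq:St}
S_t\le W_m\,\tilde\E\sum_{s<t}\ind\{b_j(s)=0\}\,G_s^{m+1}
\le W_mN^m\sum_{l\in\Gamma}\tilde\E\sum_{s<t}\ind\{b_j(s)=0\}\,p_{b_l(s)}^{m+1}.
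\end{align}
In a slot with $b_j=0$ and $b_l=a$, the counter $b_l$ leaves the value $a$ for good with probability $p_a$. The expected number of such slots is thus at most $W_a$.

Fix $b$ and take $t=\lceil W_b\rceil$. In the last expectation of~\eqref{eq:St}, the values $a<b$ contribute at most $H_b$, and the values $a\ge b$ contribute at most $tp_b^{m+1}\le2$. With $\kappa\triangleq W_mN^{m+1}/(1-p_m)$, we obtain from~\eqref{eq:tilt}
\[
\E_x\tau\ \ge\ t\Pr\nolimits_x(\tau\ge t)\ \ge\ W_b\exp\big(-\kappa(H_b+2)\big).
\]
By~\eqref{C1} and~\eqref{C3}, the right-hand side is unbounded in $b$. This is the required contradiction.
\end{proof}

\section{}\label{app:stable}

This appendix derives Lemma~\ref{lem:stable} from two auxiliary lemmas. Conditions~\eqref{C1}--\eqref{C3} are assumed throughout.

\begin{lemma}\label{lem:access}
On any conflict graph, the empty state is accessible from every state with finite coordinates.\qed
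\end{lemma}

\begin{proof}
Let no packets arrive, and let only the nonempty stations with counter below $m$ send. In each slot, each of these loses a packet or increases its counter. After finitely many slots, all nonempty stations have counters at least $m$. If any remain, let one of them send alone, and repeat. Every step has positive probability, and every round removes a packet.
\end{proof}

Give each coordinate of the extended chain the topology of the one-point compactification. The state space $\X$ is then countable, compact and metrizable. The sending probabilities $\ind\{Q_i>0\}p_{b_i}$ are continuous by~\eqref{C1}, and so are the updates of the state. Hence the transition operator $P$ preserves continuity.

Let $s_i(x)$ be the probability that $i$ succeeds in state $x$, and let $\sigma_i(x)$ be the probability that no neighbor of $i$ sends. Both are continuous. The set
\[
\X_i\triangleq\{x\in\X:\ Q_i=\infty\text{ or }b_i=\infty\}
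\]
is compact and absorbing.

\begin{lemma}\label{lem:service}
There is $\theta\in(0,1]$ such that, for every $i$ and every invariant probability measure $\pi$ on $\X_i$,
\[
\pi\Big(\sum_{j\in\Nb(i)}s_j+\theta^{-1}\sigma_i\ind\{b_i=\infty\}\Big)\ge1 .
\]
\end{lemma}

\begin{proof}
For a set $U$ of stations, consider the original chain on the subgraph induced by $U$. By Lemma~\ref{lem:access}, it has at most one stationary distribution. If it has one, the empty state has a positive mass $\theta_U$. Let $\theta$ be the least of these finitely many numbers, with $\theta_\emptyset=1$.

Since $\X$ is countable, $\pi$ is a mixture of stationary distributions of positive recurrent classes, and it suffices to treat one class. Suppose first that $\Nb(i)$ contains a saturated station $j$. By Lemma~\ref{lem:capture}, $j$ never collides. Hence $b_j=0$ and $s_j=1$ throughout the class.

Otherwise $i$ is muted, and each of its neighbors is muted or ordinary. Let $U$ be the set of all ordinary stations. By Lemma~\ref{lem:capture}, none of them is adjacent to a saturated station, so they evolve as the original chain on $U$. They are therefore all empty with probability $\theta_U\ge\theta$, and in that event $\sigma_i=1$.
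\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Fix an integer $k\ge1$, and set
\[
C\triangleq\frac{2k}{\theta},\qquad \epsilon\triangleq\frac{1-\rho}{2C(4N)^k}\le\frac12 .
\]
By~\eqref{C2}, there is $K$ such that $W_{b+1}\le(1+\epsilon)W_b$ for all $b\ge K$. For a state $x$ with finite coordinates, define
\[
z_i\triangleq Q_i+C\,(W_{b_i}-W_K)^+,\qquad |z|\triangleq\sum_iz_i .
\]
Only finitely many states have $|z|$ below a given bound. Further, let
\[
V(z)\triangleq\sum_i\sum_{j\in\Nb(i)}z_iz_j,\qquad F\triangleq V^k,\qquad \phi_i\triangleq2kV^{k-1}z_i .
\]
Then $|z|^2/N\le V\le|z|^2$, and
\begin{align}\label{eq:grad}
\phi_i\ \le\ \partial_iF=\sum_{j\in\Nb(i)}\phi_j\ \le\ 2k|z|^{2k-1}.
\end{align}
All $O(\cdot)$ terms below refer to $|z|\to\infty$, with the preceding constants fixed.

\textbf{Drift of $F$:} Write the next value of $z$ as $z'=z+D+J$, where $D_i$ is the change in $Q_i$. We have $|D_i|\le1$ and $\E D_i=\lambda_i-s_i$. The jump $J_i$ vanishes unless $i$ sends, and $|J_i|\le CW_{b_i}=O(|z|)$. Stations send independently, with probabilities at most $1/W_{b_i}$. Hence, for any set $S$ and integers $a_i\ge1$,
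\[
\E\prod_{i\in S}|J_i|^{a_i}=O\big(|z|^{\sum_{i\in S}(a_i-1)}\big).
\]
Expand $F(z')-F(z)$ into monomials in $(D,J)$. A monomial of total degree $a$ has a coefficient $O(|z|^{2k-a})$. If it has degree $a'$ in $D$ and involves exactly the $J_i$ with $i\in S$, it therefore contributes $O(|z|^{2k-a'-|S|})$ in expectation. Keeping the terms with $a'+|S|=1$, we get
\begin{align}\label{eq:expand}
\E F(z')-F(z)=\sum_j(\lambda_j-s_j)\,\partial_jF(z)+\sum_i\E\big[F(z+J_i\delta_i)-F(z)\big]+O(|z|^{2k-2}),
\end{align}
where $\delta_i$ is the $i$th unit vector. The same count, applied to the polynomial $\phi_i$ of degree $2k-1$, gives
\begin{align}\label{eq:phi}
\E|\phi_i(z')-\phi_i(z)|=O(|z|^{2k-2}).
\end{align}

A positive jump $J_i$ requires $b_i\ge K$. It has probability at most $p_{b_i}$ and size at most $C\epsilon W_{b_i}\le\epsilon(z_i+CW_K)$, which is at most $|z|$ for large $|z|$. By~\eqref{eq:grad}, the positive jumps contribute to~\eqref{eq:expand} at most
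\[
NC\epsilon\cdot2k\,(2|z|)^{2k-1}=\beta|z|^{2k-1},\qquad\text{where }\beta\triangleq\tfrac12k(1-\rho)N^{1-k}.
\]

The negative part of $J_i$ has mean $Cu_i$, where
\[
u_i\triangleq\sigma_i\,(1-p_{b_i}W_K)^+ .
\]
The polynomial $F$ has nonnegative coefficients and degree $2k$. Checking each monomial shows that $F(z)-F(z-h\delta_i)\ge h\,\partial_iF(z)/(2k)$ for $0\le h\le z_i$. So the negative jumps of station $i$ contribute at most $-\phi_iu_i/\theta$. Using~\eqref{eq:grad} in the first sum of~\eqref{eq:expand}, we arrive at
\begin{align}\label{eq:driftF}
\E F(z')-F(z)\le\sum_i\phi_i(z)g_i(x)+\beta|z|^{2k-1}+O(|z|^{2k-2}),\qquad
g_i\triangleq\sum_{j\in\Nb(i)}(\lambda_j-s_j)-\frac{u_i}{\theta}.
\end{align}

\textbf{Averaging of $g_i$:} The function $u_i$ is nonnegative and continuous on $\X$, and it equals $\sigma_i$ when $b_i=\infty$. By Lemma~\ref{lem:service}, $\pi(g_i)\le-(1-\rho)$ for every invariant probability measure $\pi$ on $\X_i$.

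It follows that, for some $T\ge1$,
\[
\bar g_i\triangleq\frac1T\sum_{t=0}^{T-1}P^tg_i\le-\tfrac23(1-\rho)\quad\text{on }\X_i .
\]
Otherwise, choose a violating state $x_T\in\X_i$ for each $T$. The measures $\frac1T\sum_{t<T}P^t(x_T,\cdot)$ have a weak limit point $\pi$ on the compact set $\X_i$. It is invariant because $P$ preserves continuity, and it has $\pi(g_i)\ge-\frac23(1-\rho)$, which is impossible.

The set $\{\bar g_i\ge-\frac12(1-\rho)\}$ is compact and disjoint from $\X_i$, so $z_i$ is bounded on it. Therefore
\begin{align}\label{eq:avg}
\sum_i\phi_i\bar g_i\le-k(1-\rho)V^{k-1}|z|+O(|z|^{2k-2})\le-2\beta|z|^{2k-1}+O(|z|^{2k-2}).
\end{align}
Moreover, the bounded function $h_i\triangleq\sum_{t=0}^{T-1}\big(1-\frac{t+1}{T}\big)P^tg_i$ satisfies $g_i+Ph_i-h_i=\bar g_i$.

\textbf{Lyapunov function:} Let $\mathcal L(x)\triangleq F(z)+\sum_i\phi_i(z)h_i(x)$. This function is bounded below, since $F\ge|z|^{2k}/N^k$. By~\eqref{eq:phi}, the drift of $\phi_ih_i$ is $\phi_i\,(Ph_i-h_i)+O(|z|^{2k-2})$. Combining this with~\eqref{eq:driftF} and~\eqref{eq:avg}, we obtain
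\[
P\mathcal L-\mathcal L\le-\beta|z|^{2k-1}+O(|z|^{2k-2}).
\]
Thus $P\mathcal L-\mathcal L\le-\psi$ outside a finite set, with $\psi\triangleq1+\frac\beta2|z|^{2k-1}$. The drift is bounded on that set, because each state has finitely many successors.

By the Foster--Lyapunov criterion~\cite[Chs.~11 and~14]{MT}, such an inequality implies that the finite set has finite expected return time from every state, and that $\psi$ has finite mean under any stationary distribution. By Lemma~\ref{lem:access}, the empty state is then also reached in finite expected time. Since $k$ is arbitrary, all moments of $Q_i$ and $W_{b_i}$ are finite.
\end{proof}

\section{}\label{app:sat}

This appendix proves Lemma~\ref{lem:sat}. We dominate the saturated chain by a monotone chain, and we exhibit a finite measure that the monotone chain can only push downward.

\textbf{Constants:} Since~\eqref{C3} fails, there is $\eta>0$ with $H_b\ge\eta\ln W_b$ for all $b$. In particular $H_b\to\infty$. With $\kappa\triangleq1+(m+1)/\eta$,
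\begin{align}\label{eq:summable}
\sum_bW_b\exp(-\kappa H_b)\le\sum_bp_b^m\exp(-H_b)\le\int_0^\infty\exp(1-v)\,\mathrm dv<\infty .
\end{align}
Set
\[
d\triangleq3m+3,\qquad c\triangleq\frac{1-p_m}{4},\qquad\epsilon\triangleq\frac{c}{32(2d+3)} .
\]
These constants do not depend on $N$. Let $N=2n$, where $n\ge2$ is any integer with $\epsilon(n-1)\ge4\kappa$. By~\eqref{C1} and~\eqref{C2}, we can choose $K\ge2m$ such that
\begin{align}\label{eq:K}
Ndp_K\le\tfrac14,\qquad p_{b+1}\ge\tfrac12p_b,\qquad p_bp_{b+1}\cdots p_{b+m-1}\ge\tfrac12p_b^m\qquad(b\ge K).
\end{align}
Finally, let $\gamma\triangleq p_{K+2m}^{6m+2}(1-p_m)^{Nd}$, and choose $L\ge K$ with $np_L\le\gamma$.

\textbf{Notation:} Split the stations into $n$ fixed disjoint \emph{pairs}, denoted by $e$. Let $\mathcal Y\triangleq\{K,K+1,\dots\}^N$, ordered coordinatewise. A vector $b$ of counters is mapped to $y(b)\triangleq(b_i\vee K)_i\in\mathcal Y$, where $\vee$ is the maximum. For $y\in\mathcal Y$:
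\begin{itemize}
\item $u_e$ is the larger of the two coordinates in the pair $e$;
\item $y^e$ is obtained by adding one to each coordinate in $e$ that exceeds $K$;
\item $R_iy$ is obtained by setting coordinate $i$ to $K$;
\item $q_{e,i}(y)\triangleq c\,p_{u_e\vee L}\,p_{y_i}^m$, for $i\notin e$.
\end{itemize}
Sums over $e,i$ are restricted to $i\notin e$. As before, $\delta_i$ is the $i$th unit vector. The letter $f$ denotes a bounded nondecreasing function on $\mathcal Y$, and $\nabla_if(y)\triangleq f(y+\delta_i)-f(y)\ge0$. Here $P$ is the kernel of the saturated chain.

\begin{definition}[Comparison kernels]
The kernel $B_i$ on $\mathcal Y$ adds one to $y_i$ with probability $p_{y_i}$, and $B\triangleq(B_1\cdots B_N)^d$. The kernel $T$ independently draws a uniform pair $e$, a uniform station $i$, two uniform variables $\xi,\zeta\in[0,1]$, and a fair coin for each member of $e$. It then acts on $y$ in two steps.
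\begin{enumerate}
\item \emph{Raise}: each $j\in e$ with $\xi\le p_{y_j}$ has its coordinate increased by one, except that a coordinate equal to $K$ also needs its coin to show heads. Call the result $z$.
\item \emph{Reset}: if $i\notin e$, $\xi\le p_{u_e(y)\vee L}$ and $\zeta\le cNp_{y_i}^m$, the outcome is $R_iz$. Otherwise it is $z$.\qed
\end{enumerate}
\end{definition}

Both kernels preserve nondecreasing functions. To see this, run two ordered states with the same randomness. In a raise, equal coordinates move together, and a smaller coordinate cannot overtake a larger one. A reset of the larger state forces the same reset of the smaller one.

By~\eqref{eq:K}, $cNp_{y_i}^m\le1$. So the probability that $T$ draws $(e,i)$ and resets is $q_{e,i}(y)/n$. In that event, $\xi\le p_{y_j}$ for both $j\in e$.

\begin{lemma}\label{lem:dom}
For every vector $b$ of counters, with $y=y(b)$,
\[
P^d(f\circ y)(b)\le Bf(y)+n\big(Tf(y)-f(y)\big).
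\]
\end{lemma}

\begin{proof}
The outcome of $T$ is at least $R_iy^e$ after a reset by $(e,i)$, and at least $y$ when there is no reset. Hence $n(Tf-f)(y)\ge\sum_{e,i}q_{e,i}(y)[f(R_iy^e)-f(y)]$. It therefore suffices to prove
\begin{align}\label{eq:goal}
Bf(y)-P^d(f\circ y)(b)\ \ge\ \sum_{e,i}q_{e,i}(y)\big[f(y)-f(R_iy^e)\big]^+ .
\end{align}
The terms with $y_i=K$ vanish, so from now on $i$ is a station with $b_i>K$.

Run the saturated chain from $b$ and the kernel $B$ from $y$, using the same uniform variable for a given station and slot. Let $b'$ and $Y$ be the outcomes after $d$ slots. A counter never overtakes the corresponding coordinate, so $y(b')\le Y$. Also $y\le Y$. The left side of~\eqref{eq:goal} is thus
\begin{align}\label{eq:couple}
\E\big[f(Y)-f(y(b'))\big]\ \ge\ \E\big[f(y)-f(y(b'))\big]^+ .
\end{align}
We bound this in three cases, which together cover all $b$.

\emph{Case 1: two stations $j,l$ have counters at most $K$.} Divide the $d$ slots into three blocks of $m+1$ slots. In the first $m$ slots of each block, let $j$ and $l$ send, and let all other stations be silent unless their counter is below $m$. These slots are collisions, and after them all counters are at least $m$. In the last slot of the block, let one station send alone: $j$ in the first block, $l$ in the second, and $i$ in the third.

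Stations $j$ and $l$ make $6m+2$ attempts in all, at counters at most $K+2m$. So this event has probability at least $\gamma p_{y_i}$. At the end, $b'_j=2m$, $b'_l=m$, $b'_i=0$, and $b'_h=b_h\vee m$ for every other $h$. Hence $y(b')=R_iy$.

These events are disjoint for different $i$. Since $R_iy\le R_iy^e$ and $\sum_eq_{e,i}(y)\le np_Lp_{y_i}\le\gamma p_{y_i}$, inequality~\eqref{eq:goal} follows from~\eqref{eq:couple}.

\emph{Case 2: all counters are at least $m$.} Let the only attempt in the $d$ slots be one by $i$ in the last slot. This has probability at least $\gamma p_{y_i}$ and gives $y(b')=R_iy$. We conclude as in Case 1.

\emph{Case 3: one station $h$ has $b_h<m$, and all other counters exceed $K$.} For $e\not\ni i$, choose $j\in e$ with $b_j=u_e>K$. Number the slots $1,\dots,d$, and consider the following event:
\begin{itemize}
\item $j$ sends in slot $d-m$, and $i$ sends in slots $d-m+1,\dots,d$;
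\item the stations other than $h$ make no other attempt;
\item $h$ is silent in slot $d$.
\end{itemize}
Station $h$ succeeds in every slot before $d-m$, and then collides $m$ times. Its counter in slot $d$ is $m$, so it is silent there with probability $1-p_m$, and $i$ then succeeds. By~\eqref{eq:K}, the event has probability at least
\[
(1-p_m)(1-Ndp_K)\,p_{u_e}\cdot\tfrac12p_{y_i}^m\ \ge\ q_{e,i}(y).
\]
On this event, $y(b')=R_i(y+\delta_j)\le R_iy^e$. The events are disjoint for different $(e,i)$, and~\eqref{eq:goal} again follows from~\eqref{eq:couple}.
\end{proof}

Define a measure $\mu$ on $\mathcal Y$ by
\[
\mu(y)\triangleq g(y)\prod_iW_{y_i},\qquad g(y)\triangleq\exp\big(-\epsilon U(y)\big),\qquad U(y)\triangleq\sum_{\{e,e'\}}H_{u_e\vee u_{e'}\vee L},
\]
where the last sum runs over the $\binom n2$ choices of two distinct pairs.

\begin{lemma}\label{lem:mu}
The measure $\mu$ is finite, and $\mu(Bf-f)+n\,\mu(Tf-f)\le0$.\qed
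\end{lemma}

\begin{proof}
We have $U\ge\frac{n-1}{2}\sum_eH_{u_e}\ge\frac{n-1}{4}\sum_iH_{y_i}$. So $\mu$ is finite, by~\eqref{eq:summable} and the choice of $n$.

Let $r_i(y)$ be the number of pairs $e\not\ni i$ with $u_e\vee L\le y_i$. Then
\[
0\le U(y+\delta_i)-U(y)\le r_i(y)p_{y_i}^m\le\tfrac12 .
\]
Together with~\eqref{eq:K}, this gives
\begin{align}\label{eq:ratios}
\frac12\le\frac{g(y+\delta_i)}{g(y)}\le1,\qquad
\frac12\le\frac{\mu(y+\delta_i)}{\mu(y)}\le2,\qquad
g(y)-g(y+\delta_i)\le\epsilon\,r_i(y)p_{y_i}^m\,g(y).
\end{align}
We compare all contributions with the finite quantity
\[
\Phi\triangleq\sum_i\sum_y\mu(y)\,p_{y_i}\nabla_if(y).
\]

\emph{Kernel $B$.} For $y_i>K$, \eqref{eq:ratios} gives $\mu(y-\delta_i)p_{y_i-1}\le2\mu(y)p_{y_i}$. Hence $\mu B_i\le(1+2p_K)\mu$ pointwise. After any number of the $Nd$ factors of $B$, the measure is therefore at most $(1+2p_K)^{Nd}\mu\le2\mu$. Since $B_if-f=p_{y_i}\nabla_if\ge0$, telescoping over the factors gives $\mu(Bf-f)\le2d\,\Phi$.

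\emph{Raise step of $T$.} Given $e=\{j,l\}$,
\[
\E f(z)-f(y)\le p_{y_j}\nabla_jf(y)+p_{y_l}\big[\nabla_lf(y)+\nabla_lf(y+\delta_j)\big].
\]
Since $\mu(y)\le2\mu(y+\delta_j)$, this step contributes at most $3\Phi$ to $n\,\mu(Tf-f)$.

\emph{Reset step of $T$.} This step contributes $-\Psi$, where
\[
\Psi\triangleq\sum_{e,i}\sum_y\mu(y)\,q_{e,i}(y)\,\E\big[f(z)-f(R_iz)\mid\text{reset by }(e,i)\big].
\]
Fix $e$, $i$ and $z\in\mathcal Y$. Let $y$ agree with $z$ outside $e$, with $y_j=(z_j-1)\vee K$ for $j\in e$. Given a reset by $(e,i)$, the raise step takes $y$ to $z$ with probability at least $\frac14$. Moreover, $\mu(y)\ge\mu(z)/4$ and $q_{e,i}(y)\ge q_{e,i}(z)$. Since $\sum_eq_{e,i}(z)\ge c\,r_i(z)p_{z_i}^{m+1}$, we obtain
\begin{align}\label{eq:Psi}
\Psi\ge\frac{c}{16}\sum_i\sum_z\mu(z)\,r_i(z)\,p_{z_i}^{m+1}\big[f(z)-f(R_iz)\big].
\end{align}

Now fix $i$ and all coordinates other than $z_i=a$. Regard $f$ and $g$ as functions of $a$, and put $w\triangleq\prod_{l\ne i}W_{z_l}$, so that $\mu(z)p_a=wg(a)$. Since $H_a\to\infty$ and $n\ge2$, we have $g(a)\to0$. By~\eqref{eq:ratios}, the sum over $a$ in~\eqref{eq:Psi} is at least
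\begin{align*}
\frac w\epsilon\sum_{a\ge K}\big[g(a)-g(a+1)\big]\big[f(a)-f(K)\big]
&=\frac w\epsilon\sum_{a\ge K}g(a+1)\big[f(a+1)-f(a)\big]\\
&\ge\frac1{2\epsilon}\sum_{a\ge K}wg(a)\big[f(a+1)-f(a)\big].
\end{align*}
Summing over $i$ and the remaining coordinates gives $\Psi\ge c\,\Phi/(32\epsilon)=(2d+3)\Phi$. This cancels the two positive contributions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sat}]
Let $\bar\mu$ be the normalization of $\mu$, and define the Markov kernels
\[
\hat P\triangleq\frac{P^d+nI}{n+1},\qquad M\triangleq\frac{B+nT}{n+1}.
\]
The kernel $M$ preserves bounded nondecreasing functions. For every such function $f$, Lemma~\ref{lem:dom} gives $\hat P(f\circ y)\le(Mf)\circ y$, and Lemma~\ref{lem:mu} gives $\bar\mu(Mf)\le\bar\mu(f)$. The all-zero state is mapped to the least element of $\mathcal Y$. Hence, for all $t\ge0$,
\[
\hat P^t(f\circ y)(0)\ \le\ M^tf(K,\dots,K)\ \le\ \bar\mu(M^tf)\ \le\ \bar\mu(f).
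\]
Taking $f=\ind\{\max_iy_i>R\}$ with $R$ large shows that the distributions $\hat P^t(0,\cdot)$ are tight. Their time averages therefore have a limit point $\pi$, which is a probability measure invariant for $\hat P$, and thus for $P^d$. Then $\frac1d\sum_{s<d}\pi P^s$ is invariant for $P$, and it is supported on states accessible from $0$. Any state in its support belongs to a positive recurrent class.
\end{proof}

\end{document}
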